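# Short proofs of the Goldman–Merlet theorems on segregated Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldman and Merlet proved that the Thomas–Fermi energy of two segregated condensates with different self-interactions has a unique minimizer, which is radial and stable in $L^1$. We deduce this theorem, with an explicit constant, from one algebraic identity and one pointwise inequality. We also give a short proof of their second main theorem, on a weighted isoperimetric problem. Its rigidity part follows from one use of the divergence theorem, with no regularity theory. Its symmetry-breaking part is extended to all masses.

## 1. Results and previous work

Fix $\alpha_1,\alpha_2>0$ and set
$$
A=\sqrt{2(\alpha_1+\alpha_2)/\pi},\qquad b=\sqrt{2\alpha_2/\pi},\qquad r_0=\sqrt{A-b}.
$$
We write $B_r(z)$ for the open disc of radius $r$ and centre $z$, and $B_r=B_r(0)$. Functions and sets are identified up to null sets.

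### The main theorem

Let $K\ge\sqrt g>1$. A pair $\rho=(\rho_1,\rho_2)$ of nonnegative measurable functions on $\mathbb R^2$ is *admissible* if $\int\rho_i=\alpha_i$ for $i=1,2$. Its Thomas–Fermi energy is
$$
E(\rho)=\int_{\mathbb R^2}\frac12\rho_1^2+\frac g2\rho_2^2+K\rho_1\rho_2+|x|^2(\rho_1+\rho_2).
$$

**Theorem A.** *Put $a=\sqrt g$ and $R=\sqrt{r_0^2+ab}$. The radial pair*
$$
\rho_1^0=(A-|x|^2)\,\mathbf 1_{\{|x|<r_0\}},\qquad
\rho_2^0=\frac{R^2-|x|^2}{g}\,\mathbf 1_{\{r_0<|x|<R\}}
$$
*is admissible, and $E(\rho^0)=\frac\pi3\big(A^3+(a-1)b^3\big)$. Every admissible $\rho$ satisfies*
$$
\Big(\|\rho_1-\rho_1^0\|_1+a\|\rho_2-\rho_2^0\|_1\Big)^2
\le 8\pi\Big(R^2+\frac{2aA}{a-1}\Big)\big(E(\rho)-E(\rho^0)\big).\tag{1}
$$
*In particular, $\rho^0$ is the unique minimizer, and $\|\rho-\rho^0\|_1\le C\sqrt{E(\rho)-E(\rho^0)}$ with $C$ depending only on $\alpha_1,\alpha_2,g$.*

This is Theorem 1.1 of Goldman and Merlet [GM] at full strength, including their formulas for the minimizer and its energy. The symmetry of the Thomas–Fermi ground state had been found in the physics literature [TGRMB], and a form of the problem was posed as open in [AR, §1.3.4].

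The simplest proof I know is the one in [GM], which already includes a simplification due to a referee. It has three stages.

1. Solve a restricted problem for each interface radius, and optimize over the radius.
2. Expand the energy around the resulting candidate, and check the signs of the linear terms region by region.
3. For stability, divide the plane into an exterior region, an annulus and a disc. Divide each of the last two into three sets according to the signs and relative sizes of the perturbations. On two of these seven sets, solve an auxiliary bathtub problem.

**What is new.** The proof in Section 2 does not need stage 1. It writes the expansion of stage 2, which is due to [GM], as an identity whose terms are visibly nonnegative.

The main simplification is in stage 3. We estimate only the *missing* density $(\rho_i^0-\rho_i)_+$. It carries half of the $L^1$ distance and, unlike the full perturbation, it is automatically bounded and supported in $\overline{B_R}$. The single pointwise inequality (5) then replaces the seven cases and both auxiliary problems. The threshold used in (5) is a standard device from margin estimates in classification [T].

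The constant in (1) is explicit and has the optimal order as $g\downarrow1$. The proof also applies to nonradial traps in any dimension. Both facts are shown in Section 4.

### The second main theorem

Let $U=B_{\sqrt A}$ and $\bar\rho=A-|x|^2$ on $U$, so that $\int_U\bar\rho=\alpha_1+\alpha_2$. A set $S\subset U$ of locally finite perimeter in $U$ is *admissible* if $\int_S\bar\rho=\alpha_1$. The disc $B=B_{r_0}$ is admissible. For $\sigma>0$ and $\xi\ge0$, define
$$
G_\xi(S)=\sigma P(S)+\xi W(S),\qquad
P(S)=\int_{U\cap\partial^*S}\bar\rho^{3/2}\,d\mathcal H^1,\qquad
W(S)=\int_{U\setminus S}\bar\rho^2 .
$$
This is the limit energy found in [GM] for asymptotically equal self-interactions.

**Theorem B.** *For all $\alpha_1,\alpha_2>0$, the functional $G_\xi$ has a minimizer among admissible sets. Moreover:*

*(i) There is $L=L(\alpha_1,\alpha_2)$ such that $B$ is the unique minimizer whenever $\xi>\sigma L$.*

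*(ii) If $\xi\le4\sigma/A$, no minimizer is radially symmetric.*

This contains [GM, Theorem 1.4]. There, part (i) is proved using a Fuglede expansion, a degenerate weighted isoperimetric inequality, $\varepsilon$-regularity, a volume-fixing construction and a selection principle. Symmetry breaking is deduced there from [AR], for an unspecified range of small $\xi$. The result of [AR] requires each component to carry at least about 15% of the mass.

**What is new.** Our proof of (i) uses none of those five tools. It is a calibration argument in the manner of Kolesnikov and Zhdanov [KZ]; see also [AS]. A vector field of the same kind appears in [GM, Lemma 3.13], where it gives only a preliminary bound. We observe that it proves (i) outright once a Lagrange multiplier is subtracted.

Part (ii) is self-contained and holds for every mass ratio, with a threshold independent of that ratio. It uses the classical translation test for stability of spheres [RCBM]. For the corresponding instability in the physics literature, see [SC].

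The instability estimate [GM, Proposition 1.6] is bypassed rather than reproved. The $\Gamma$-convergence theorems of [GM] are neither used nor reproved.

## 2. Proof of Theorem A

Put $s=r_0^2-|x|^2$ and
$$
f_1=b+s=A-|x|^2,\qquad f_2=b+\frac sa=\frac{R^2-|x|^2}{a},\qquad f=\max(f_1,f_2,0).
$$
Since $a>1$, we have $f=f_1$ on $\Omega_1=B_{r_0}$, $f=f_2$ on $\Omega_2=B_R\setminus B_{r_0}$, and $f=0$ elsewhere. Also $f\le A$.

For an admissible $\rho$, write $u_1=\rho_1$, $u_2=a\rho_2$ and $u=u_1+u_2$. In these variables $\rho^0$ becomes $u_i^0=f\mathbf 1_{\Omega_i}$. Polar coordinates give
$$
\int_{\Omega_1}f^k=\pi\int_b^Ay^k\,dy,\qquad \int_{\Omega_2}f^k=\pi a\int_0^by^k\,dy.\tag{2}
$$
For $k=1$ these equal $\alpha_1$ and $a\alpha_2$, so $\rho^0$ is admissible.

**The identity.** Define
$$
d=\tfrac12(u-f)^2+(f-f_1)u_1+(f-f_2)u_2\ \ge0 .
$$
Expanding gives $d=\frac12u^2+\frac12f^2-f_1u_1-f_2u_2$. Hence the integrand of $E(\rho)$ equals
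$$
d+(K-a)\rho_1\rho_2+\big[A\rho_1+R^2\rho_2-\tfrac12f^2\big].
$$
The first two terms vanish for $\rho=\rho^0$. The bracket has the same integral for every admissible pair, namely $\frac\pi3(A^3+(a-1)b^3)$ by (2). This number is therefore $E(\rho^0)$, and
$$
D:=E(\rho)-E(\rho^0)=\int d+(K-a)\int\rho_1\rho_2\ \ge\ \int d.\tag{3}
$$

**The inequality.** Define the missing density on $B_R$ by $m=(f-u_i)_+$ on $\Omega_i$. Since $u_i\ge0$ and $\int u_i=\int u_i^0$,
$$
N:=\sum_{i=1}^2\|u_i-u_i^0\|_1=2\sum_{i=1}^2\int(u_i^0-u_i)_+=2\int_{B_R}m.\tag{4}
$$
Let $\kappa=1-1/a$ and $\delta=|f_1-f_2|=\kappa|s|$. On $\Omega_i$, with $j$ the other index, we have
$$
m\le A,\qquad m\le|u-f|+u_j,\qquad d=\tfrac12(u-f)^2+\delta u_j .
$$
For $t\ge0$, write $t=\min(t,\delta)+(t-\delta)_+$. Then, on $B_R$,
$$
tm\ \le\ t|u-f|+\delta u_j+A(t-\delta)_+\ \le\ d+\frac{t^2}2+A(t-\delta)_+ .\tag{5}
$$
We have $\int_{B_R}(t-\delta)_+\,dx\le\pi\int_{\mathbb R}(t-\kappa|s|)_+\,ds=\pi t^2/\kappa$. Integrating (5) and using (3) and (4), we get
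$$
\frac{tN}2\le D+\Lambda t^2,\qquad\text{where }\Lambda=\frac{\pi R^2}2+\frac{\pi A}\kappa .
$$
The choice $t=N/(4\Lambda)$ gives $N^2\le16\Lambda D$, which is (1). ∎

## 3. Proof of Theorem B

We use only basic facts about sets of finite perimeter: compactness, lower semicontinuity and the divergence theorem [M].

A minimizing sequence has bounded perimeter on compact subsets of $U$, so a subsequence converges almost everywhere. The constraint and $W$ pass to the limit by dominated convergence, and $P$ is lower semicontinuous. Thus a minimizer exists.

### Part (i)

Fix $\zeta\in C_c^\infty((0,\sqrt A))$ with $0\le\zeta\le1$ and $\zeta(r_0)=1$, and let
$$
X=\zeta(|x|)\,\bar\rho^{3/2}\,\frac x{|x|}.
$$
The function $\operatorname{div}X$ is smooth, radial and compactly supported in $U\setminus\{0\}$. So $\operatorname{div}X=\bar\rho\,w(\bar\rho)$ for some $w\in C_c^\infty((0,A))$. Set $L=\max|w'|$.

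Let $S$ be admissible and put $h=\mathbf 1_B-\mathbf 1_S$. Then $\int h\bar\rho=0$. Also $h\cdot(\bar\rho-b)\ge0$, because $B=\{\bar\rho>b\}$. Consequently
$$
W(S)-W(B)=\int h\bar\rho\,(\bar\rho-b)=\int_{S\triangle B}\bar\rho\,|\bar\rho-b|=:I .
$$
By the divergence theorem, $P(S)\ge\int_S\operatorname{div}X$, with equality for $S=B$. Hence
$$
P(B)-P(S)\le\int h\bar\rho\,w(\bar\rho)=\int h\bar\rho\,\big(w(\bar\rho)-w(b)\big)\le LI .
$$
Therefore $G_\xi(S)-G_\xi(B)\ge(\xi-\sigma L)I$. Since $I>0$ unless $S=B$, this proves (i). ∎

### Part (ii)

Let $S$ be admissible and radial. The radial profile of $\mathbf 1_S$ has locally bounded variation on $(0,\sqrt A)$, so it is piecewise constant with isolated jumps. Since $\alpha_1,\alpha_2>0$, it has a jump at some radius $r$. Put $y=A-r^2>0$.

Near $\partial B_r$, the set $S$ agrees with $B_r$ or with its complement. Let $S'$ be obtained by moving this one interface to a nearby circle $\partial B_{r'}(z)$.

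Each quantity $Q(z,r')$ in the table below is smooth near $(0,r)$ and rotation invariant in $z$. Thus
$$
Q(z,r')=Q(0,r')+\tfrac14|z|^2\Delta_zQ(0,r')+O(|z|^3).
$$
We compute $\Delta_zQ$ by applying the Laplacian to the integrand, using
$$
\Delta\bar\rho=-4,\qquad \int_{B_r}\Delta(\bar\rho^2)=-8\pi r^2y,\qquad
\Delta(\bar\rho^{3/2})=\frac{3(|x|^2-2\bar\rho)}{\sqrt{\bar\rho}} .
$$
This gives
$$
\begin{array}{c|c|c}
Q(z,r')&\partial_{r'}Q(0,r)&\frac14\Delta_zQ(0,r)\\ \hline
\int_{B_{r'}(z)}\bar\rho&2\pi ry&-\pi r^2\\[2pt]
\int_{B_{r'}(z)}\bar\rho^2&2\pi ry^2&-2\pi r^2y\\[2pt]
\int_{\partial B_{r'}(z)}\bar\rho^{3/2}&2\pi\sqrt y\,(y-3r^2)&\frac{3\pi r}{2\sqrt y}\,(r^2-2y)
\end{array}
$$
By the first row and the implicit function theorem, $S'$ is admissible for some $r'=r+\frac r{2y}|z|^2+o(|z|^2)$. The other two rows then give
$$
|W(S')-W(S)|=\pi r^2y\,|z|^2+o(|z|^2),
$$
$$
P(S')-P(S)=-\frac{\pi r}{2\sqrt y}(3r^2+4y)\,|z|^2+o(|z|^2).
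$$
It follows that
$$
G_\xi(S')-G_\xi(S)\le-\frac{\pi r}{2\sqrt y}\Big[\sigma(3r^2+4y)-2\xi ry^{3/2}\Big]|z|^2+o(|z|^2).
$$
Since $2r\sqrt y\le r^2+y=A$ and $\xi A\le4\sigma$, the bracket is at least $3\sigma r^2>0$. So $G_\xi(S')<G_\xi(S)$ for small $z\ne0$, and $S$ is not a minimizer. ∎

## 4. Complements to Theorem A

Nothing in this section is needed for the proofs above.

### Sharpness

For small $\mu>0$, take annuli $S_i\subset\Omega_i$ adjacent to $\partial B_{r_0}$ with $\int_{S_i}f=\mu$. Exchange $u_1^0$ and $u_2^0$ on $S_1\cup S_2$; a similar exchange appears in [GM, Remark 2.2]. The new pair is admissible, with $u=f$, $\rho_1\rho_2=0$ and $N=4\mu$.

Since $f=b$ on $\partial B_{r_0}$, each annulus corresponds to an interval of $s$ whose length is asymptotic to $\mu/(\pi b)$ as $\mu\to0$. By (3),
$$
D=\kappa\int_{S_1\cup S_2}|s|f\sim\frac{\kappa\mu^2}{\pi b}.
$$
So the exponent $2$ in (1) cannot be lowered. The best constant in (1) lies between $16\pi b/\kappa$ and $8\pi R^2+16\pi A/\kappa$. For fixed masses it therefore has order exactly $(g-1)^{-1}$ as $g\downarrow1$.

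### Other traps

Replace $|x|^2$ by a continuous $V:\mathbb R^n\to[0,\infty)$ that tends to infinity and has null level sets. Assume that $\ell\mapsto|\{V<\ell\}|$ is locally Lipschitz on $(\min V,\infty)$. Every anisotropic harmonic trap qualifies. Then there is still a unique minimizer, it is a function of $V$, and $N^2\le CD$.

To see this, take $s=\ell-V$, $f_1=b+s$, $f_2=b+s/a$, $\Omega_1=\{s>0\}$ and $\Omega_2=\{-ab<s\le0\}$, where $\ell$ and $b>0$ are now to be chosen. Define $f$ and $u_i^0$ as before. The first mass constraint reads
$$
b=\frac{\alpha_1-\int(\ell-V)_+}{|\{V<\ell\}|}.
$$
As $\ell$ increases from $\min V$ until the numerator vanishes, $b$ passes continuously from $\infty$ to $0$. So does the second mass $a^{-1}\int_{\Omega_2}f_2$. Hence some $\ell$ gives it the value $\alpha_2$.

Formulas (3)–(5) now hold as before, with $A$ replaced by $b+\ell$, $R^2$ by $ab+\ell$, and $B_R$ by the bounded set $\Omega=\Omega_1\cup\Omega_2$. The Lipschitz assumption gives
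$$
\int_\Omega(t-\delta)_+=\int_0^t|\Omega\cap\{\delta<\tau\}|\,d\tau\le Ct^2,
$$
and the proof ends in the same way.

### Gross–Pitaevskii minimizers

For completeness we deduce [GM, Theorem 1.2], following the argument given there. Return to the harmonic trap in the plane. For $\varepsilon\in(0,1]$, let $\eta^\varepsilon$ be a nonnegative minimizer of
$$
F_\varepsilon(\eta)=\varepsilon\int\big(|\nabla\eta_1|^2+|\nabla\eta_2|^2\big)+\frac1\varepsilon E(\eta_1^2,\eta_2^2)
$$
under the constraints $\int\eta_i^2=\alpha_i$. We claim that $\|\eta_i^\varepsilon-\sqrt{\rho_i^0}\|_2\le C\varepsilon^{1/4}$. The left side is bounded, so we may assume that $\varepsilon$ is small.

Let $\phi_i=\min(1,\operatorname{dist}(\cdot,\Omega_i^c)/\varepsilon)$ and $\eta_i=c_i\phi_i\sqrt{\rho_i^0}$, where $c_i=1+O(\varepsilon)$ restores the mass. Since $\eta_i^2\le(1+C\varepsilon)\rho_i^0$, we have $E(\eta_1^2,\eta_2^2)\le E(\rho^0)+C\varepsilon$.

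On $\Omega_i$ we have $|\nabla\sqrt{\rho_i^0}|^2\le C/\operatorname{dist}(\cdot,\Omega_i^c)$, so $\phi_i^2|\nabla\sqrt{\rho_i^0}|^2\le C/\varepsilon$. Also $|\nabla\phi_i|\le1/\varepsilon$, and $\nabla\phi_i$ vanishes outside a set of area $O(\varepsilon)$. Thus $\int|\nabla\eta_i|^2\le C/\varepsilon$, and minimality gives
$$
E\big((\eta_1^\varepsilon)^2,(\eta_2^\varepsilon)^2\big)\le\varepsilon F_\varepsilon(\eta)\le E(\rho^0)+C\varepsilon .
$$
The claim follows from (1) and $|\sqrt p-\sqrt q|^2\le|p-q|$.

## References

[AR] A. Aftalion and J. Royo-Letelier, *A minimal interface problem arising from a two component Bose–Einstein condensate via Γ-convergence*, Calc. Var. Partial Differential Equations 52 (2015), 165–197.

[AS] S. Aryan and L. Silini, *Free energy minimizers with radial densities: classification and quantitative stability*, arXiv:2412.03997.

[GM] M. Goldman and B. Merlet, *Phase segregation for binary mixtures of Bose–Einstein condensates*, SIAM J. Math. Anal. 49 (2017), 1947–1981. Numbering follows arXiv:1505.07234.

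[KZ] A. V. Kolesnikov and R. I. Zhdanov, *On isoperimetric sets of radially symmetric measures*, Contemp. Math. 545 (2011), 123–154.

[M] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[RCBM] C. Rosales, A. Cañete, V. Bayle and F. Morgan, *On the isoperimetric problem in Euclidean space with density*, Calc. Var. Partial Differential Equations 31 (2008), 27–46.

[SC] A. A. Svidzinsky and S. T. Chui, *Symmetric-asymmetric transition in mixtures of Bose–Einstein condensates*, arXiv:cond-mat/0211118.

[TGRMB] M. Trippenbach, K. Góral, K. Rzążewski, B. Malomed and Y. B. Band, *Structure of binary Bose–Einstein condensates*, J. Phys. B 33 (2000), 4017–4031.

[T] A. B. Tsybakov, *Optimal aggregation of classifiers in statistical learning*, Ann. Statist. 32 (2004), 135–166.
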